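\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Simultaneous core partitions: sharp local limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula for the number of $(s,t)$-cores of a prescribed size. It holds for all large coprime $s,t$, however unbalanced. We do the same for self-conjugate cores, and for both families under Fayers' inverse stabilizer weights, which describe the $t$-core of a random $s$-core. The limiting densities are those of Watson and of Cram\'er--von Mises. The error has order $1/s+1/t$ without weights and $1/s+1/t^2$ with weights, and both orders are attained. This refines the averages found by Johnson, Chen--Huang--Wang and Wang, and the weak limit theorem of Even-Zohar, to the level of individual sizes. We also show that every weighted moment of the size of an $(s,t)$-core is a polynomial in $s$ and $t$.
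\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

A partition $\lambda$, of size $|\lambda|$, is an \emph{$s$-core} if none of its hook lengths equals $s$. Write $\mathcal C_s$ for the set of $s$-cores and $\mathcal D_s$ for the set of self-conjugate ones. Throughout, $s$ and $t$ are coprime positive integers. Anderson \cite{Anderson} proved that $|\mathcal C_s\cap\mathcal C_t|=\frac1{s+t}\binom{s+t}{s}$, and Ford, Mai and Sze \cite{FMS} proved that $|\mathcal D_s\cap\mathcal D_t|=\binom{\lfloor s/2\rfloor+\lfloor t/2\rfloor}{\lfloor s/2\rfloor}$.

We study four models of a random core $\lambda$. It is drawn either from $\mathcal C_s\cap\mathcal C_t$, in which case we put $\kappa=1$, or from $\mathcal D_s\cap\mathcal D_t$, in which case we put $\kappa=2$. In the \emph{uniform} models all cores are equally likely. In the \emph{weighted} models of Fayers \cite{Fayers}, the probability of $\lambda$ is inversely proportional to the order of its stabilizer under the level $t$ action of the affine symmetric group (for $\kappa=1$) or the affine hyperoctahedral group (for $\kappa=2$). These orders are recalled in Proposition \ref{prop:param}. The four means were conjectured by Armstrong \cite{AHJ} and Fayers \cite{Fayers}.

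\begin{theorem}[Johnson \cite{Johnson}; Chen--Huang--Wang \cite{CHW}; Wang \cite{Wang}]\label{thm:means}
In both uniform models, $\EE|\lambda|=\frac1{24}(s-1)(t-1)(s+t+1)$. In the weighted models, $\EE|\lambda|=\frac1{24}(s-1)(t^2-1)$, except that $\EE|\lambda|=\frac1{24}(s-1)(t^2+2)$ if $\kappa=2$ and $t$ is even.
\end{theorem}

Wang \cite[Question 8.4]{Wang} asked about higher moments, with and without weights, and about the distribution of cores by size. In the uniform models, higher moments were studied by Thiel--Williams \cite{TW}, Ekhad--Zeilberger \cite{EZ} and Wang--Wang--Yang \cite{WWY}. The closest earlier result to ours is due to Even-Zohar \cite{EvenZohar}. Confirming a conjecture from \cite{EZ}, he showed that for uniform $\lambda\in\mathcal C_s\cap\mathcal C_t$, the ratio $|\lambda|/\frac12st(s+t)$ converges in law to Watson's $U^2$ as $s,t\to\infty$. Convergence in law gives no count of the cores of any one size, and it does not exclude congruence biases. We obtain such a count in all four models.

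Put
\[
(\sigma,\Err)=
\begin{cases}
\bigl(\tfrac12st(s+t),\ s^{-1}+t^{-1}\bigr)&\text{in the uniform models,}\\[2pt]
\bigl(\tfrac12st^2,\ s^{-1}+t^{-2}\bigr)&\text{in the weighted models.}
\end{cases}
\]
Let $F_\kappa$ be the probability density with characteristic function
\[
\Phi(\theta)=\Phi_\kappa(\theta)=\prod_{k\ge1}\Bigl(1-\frac{\ii\kappa\theta}{2\pi^2k^2}\Bigr)^{-1/\kappa}.
\]
It is smooth, is positive on $(0,\infty)$, and has mean $1/12$ and variance $\kappa/360$. The function
\[
F_1(x)=4\pi^2\sum_{k\ge1}(-1)^{k-1}k^2e^{-2\pi^2k^2x}\qquad(x>0)
\]
is the density of $U^2$ \cite{Watson}, and $F_2$ is the density of half the Cram\'er--von Mises variable $\omega^2$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,m_0>0$ such that, in each of the four models, for all coprime $s,t\ge m_0$ and all integers $N\ge0$,
\[
\bigl|\sigma\,\PP(|\lambda|=N)-F_\kappa(N/\sigma)\bigr|\le C\,\Err\,e^{-cN/\sigma}.
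\]
\end{theorem}

The order of the error cannot be improved in any model or in any range of $s,t$.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,m_0>0$ such that, in each of the four models and for all coprime $s,t\ge m_0$,
\[
\sup_{N\ge0}\bigl|\sigma\,\PP(|\lambda|=N)-F_\kappa(N/\sigma)\bigr|\ge c\,\Err .
\]
\end{theorem}

In the uniform models, Theorem \ref{thm:main} has the following immediate consequence.

\begin{corollary}
Let $\sigma=\frac12st(s+t)$, and let $N/\sigma$ lie in a fixed compact subset of $(0,\infty)$. As $\min(s,t)\to\infty$, the numbers of $(s,t)$-cores and of self-conjugate $(s,t)$-cores of size $N$ are respectively
\[
\frac1{s+t}\binom{s+t}{s}\frac{F_1(N/\sigma)}{\sigma}
\qquad\text{and}\qquad
\binom{\lfloor s/2\rfloor+\lfloor t/2\rfloor}{\lfloor s/2\rfloor}\frac{F_2(N/\sigma)}{\sigma},
\]
up to factors $1+O(1/\min(s,t))$. In particular, once $s$ and $t$ are large, every such $N$ is the size of a self-conjugate $(s,t)$-core.
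\end{corollary}

\begin{remark}
Some lower bound on $\min(s,t)$ is needed in Theorem \ref{thm:main}, since the size of a $2$-core is a triangular number. Summing over $N$ gives convergence in total variation, and convergence of every moment of $|\lambda|/\sigma$, at rate $O(\Err)$.
\end{remark}

Our last result is exact. For the weighted moment of order $r$, Wang \cite[Remark 8.6]{Wang} obtained a polynomial in $s$ of degree at most $2r-1$, with coefficients rational in $t$.

\begin{theorem}\label{thm:moments}
In the weighted model on $\mathcal C_s\cap\mathcal C_t$, each moment $\EE|\lambda|^r$ is a polynomial in $s$ and $t$, of degree at most $r$ in $s$. Moreover,
\[
\Var|\lambda|=\tfrac1{1440}\,s(s-1)(t^2-1)(t^2+11).
\]
\end{theorem}

\begin{remark}
Several of our tools are adapted from elsewhere. Differential equations for characteristic functions go back to Stein and Tikhomirov \cite{Tikhomirov}, and Lemma \ref{lem:subgauss} follows an idea of Chatterjee \cite{Chatterjee}. The extraction of fair coins from an integer-valued variable is used in \cite{McDonald}. The Cauchy--Schwarz steps are forms of Weyl differencing, which G\"otze \cite{Gotze} applied to quadratic statistics of independent samples. For the classical Cram\'er--von Mises statistic, whose law is continuous, convergence of densities was proved by Bentkus and Zitikis \cite{BZ}. Here the law lives on a lattice, and $\sigma$ may be arbitrarily large in terms of $\min(s,t)$. So we must also control arithmetic frequencies, and a pointwise bound depending only on $\min(s,t)$ is not enough.
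\end{remark}

\subsection{Outline of paper}

The proof is by the circle method. Section \ref{sec:background} rewrites each model as an occupancy problem. Section \ref{sec:major} treats frequencies near zero. Section \ref{sec:minor} gives a pointwise bound and a mean value bound for the other frequencies. Section \ref{sec:proof} combines these to prove Theorem \ref{thm:main}. Section \ref{sec:exact} proves Theorems \ref{thm:moments} and \ref{thm:sharp}, and Section \ref{sec:future} lists what remains open.

We write $m=\min(s,t)$ and $e(x)=e^{2\pi\ii x}$, and $\|x\|$ is the distance from $x$ to $\ZZ$. The constants $c,C>0$ and those implied by $O$, $\ll$ and $\asymp$ are absolute, and may change from line to line. In all estimates $m$ is assumed sufficiently large. The uniform models are symmetric in $s$ and $t$, so \emph{in the uniform models we assume $s\ge t$}.

\section{Background: cores as balls in boxes}\label{sec:background}

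\subsection{The $z$-coordinates}

We use Johnson's parameterization together with Wang's formulas for the stabilizers. Let $\ee_j$ denote the $j$th unit vector.

\begin{proposition}[{\cite{Johnson}; \cite[Sections 4 and 6.3]{Wang}}]\label{prop:param}
The $(s,t)$-cores correspond bijectively to the vectors $z\in\ZZ_{\ge0}^{\ZZ/t\ZZ}$ with $\sum z_j=s$ and $\sum jz_j\equiv0\pmod t$. Every nonnegative integer vector with sum $s$ has exactly one of its $t$ rotations of this form. The core with coordinates $z$ has stabilizer of order $\prod z_j!$, and
\begin{equation}\label{eq:wang}
|\lambda|+\frac{t^2-1}{24}=\frac1{2t}\sum_{l\in\ZZ/t\ZZ}\Bigl(\sum_{j=0}^{t-1}\Bigl(\frac{t-1}2-j\Bigr)z_{j+l}\Bigr)^2 .
\end{equation}
The self-conjugate cores correspond to the vectors
\begin{equation}\label{eq:fold}
z=(s-2\lfloor s/2\rfloor)\,\ee_0+\sum_{j=0}^{\lfloor t/2\rfloor}u_j(\ee_j+\ee_{-j}),\qquad u_j\in\ZZ_{\ge0},\quad\sum u_j=\lfloor s/2\rfloor .
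\end{equation}
Their hyperoctahedral stabilizers have order $2^{u_0}\prod u_j!$ for odd $t$, and $2^{u_0+u_{t/2}}\prod u_j!$ for even $t$.
\end{proposition}

For $\kappa=1$, both \eqref{eq:wang} and $\prod z_j!$ are invariant under rotation. We may therefore drop the congruence condition without changing the law of $|\lambda|$, and we put $u=z$.

Each model now places $n=\lfloor s/\kappa\rfloor$ balls on a set $I$ of \emph{sites}, with $u_j$ balls on site $j$. Here $I=\{0,\dots,t-1\}$ if $\kappa=1$, and $I=\{0,\dots,\lfloor t/2\rfloor\}$ if $\kappa=2$.
\begin{itemize}
\item In the uniform models, $u$ is uniform among the vectors in $\ZZ_{\ge0}^I$ with sum $n$. We put $p_j=1/|I|$.
\item In the weighted models, the balls are independent. Each is a uniform element of $\ZZ/t\ZZ$, taken up to sign if $\kappa=2$. We let $p_j$ be its probability of landing on site $j$.
\end{itemize}
Both laws of $u$ are negatively associated, being Dirichlet compound multinomial and multinomial respectively \cite{JP}. We use this in the following form: if the $g_k$ are nonnegative nonincreasing functions of disjoint sets of coordinates of $u$, then
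\begin{equation}\label{eq:NA}
\EE\prod_k g_k\le\prod_k\EE g_k .
\end{equation}

\subsection{Three formulas for the size}

Define $K$ on $\ZZ/t\ZZ$ by
\begin{equation}\label{eq:K}
K(d)=\sum_{k=1}^{t-1}\frac{e(kd/t)}{4\sin^2(\pi k/t)}=\frac{t^2-1}{12}-\frac{d(t-d)}2\qquad(0\le d\le t).
\end{equation}
The two expressions agree because both have mean zero and they have the same second differences on $\ZZ/t\ZZ$.

\begin{lemma}\label{lem:size}
Let $x_1\le\dots\le x_n$ be the positions of the balls, and let $y_j=\#\{i:x_i\ge j\}$. Put $\eta=2-\kappa$ and $M=\frac1{24}(s^2-1)(t^2-1)$. Then
\begin{align}
|\lambda|&=-\frac{t^2-1}{24}+\frac12\sum_{j,j'\in\ZZ/t\ZZ}K(j-j')z_jz_{j'}\label{eq:kernel}\\
&=M+\frac\kappa2\sum_{i=1}^n\bigl[sx_i^2-t(2i-1+s-2n)x_i\bigr]-\frac\eta2\Bigl(\sum_ix_i\Bigr)^2\label{eq:rows}\\
&=M+\frac\kappa2\sum_{j\ge1}\bigl[ty_j^2+s(2j-1-t)y_j\bigr]-\frac\eta2\Bigl(\sum_{j\ge1}y_j\Bigr)^2.\label{eq:cols}
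\end{align}
\end{lemma}

\begin{proof}
The sum $\sum_{j=0}^{t-1}(\frac{t-1}2-j)e(jk/t)$ vanishes for $k=0$, and has modulus $t/(2\sin(\pi k/t))$ for $0<k<t$. So \eqref{eq:kernel} follows from \eqref{eq:wang} by Parseval's identity.

For $\kappa=1$, substitute \eqref{eq:K} and use $\sum_{i<i'}(x_{i'}-x_i)=\sum_i(2i-1-n)x_i$. For $\kappa=2$, substitute \eqref{eq:fold} and use
\[
K(x-x')+K(x+x')=\tfrac16(t^2-1)+x^2+x'^2-t\max(x,x')\qquad(0\le x,x'\le t/2),
\]
together with $\sum_{i,i'}\max(x_i,x_{i'})=\sum_i(2i-1)x_i$. This gives \eqref{eq:rows}. Finally, \eqref{eq:cols} follows from $\sum x_i=\sum y_j$, $\sum x_i^2=\sum(2j-1)y_j$ and $\sum(2i-1)x_i=\sum(2ny_j-y_j^2)$.
\end{proof}

We shall estimate
\[
\psi(\theta)=\EE\,e^{\ii\theta|\lambda|/\sigma}\qquad\text{and}\qquad\chi(\alpha)=\EE\,e(\alpha|\lambda|)=\psi(2\pi\sigma\alpha).
\]

\section{Key inputs: the major arc}\label{sec:major}

\subsection{Summation by parts}

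Put $\eps^2=1/s+1/t$ in the uniform models and $\eps^2=1/s$ in the weighted models. Put $\rho=s\eps$ and $\Delta=\kappa/\rho$. Then
\[
\sigma=\tfrac12t^2\rho^2,\qquad\Delta\le2\eps,\qquad\Err\asymp\eps^2+t^{-2}.
\]
Let $\mathcal V$ be the space of complex functions on $\ZZ/t\ZZ$, required to be even if $\kappa=2$. We also view these as functions on $I$. For $f\in\mathcal V$, let $\avg f$ be its average over $\ZZ/t\ZZ$, and put
\[
\ell(f)=\frac1\rho\Bigl(\sum_{j\in\ZZ/t\ZZ}z_jf(j)-s\avg f\Bigr).
\]
The mean-zero part of $\mathcal V$ has a real orthonormal basis $(f_k)$ with $|f_k|\le\sqrt2$. For $\kappa=1$, take $\cos(2\pi jk/t)+\sin(2\pi jk/t)$ with $1\le k<t$. For $\kappa=2$, take multiples of $\cos(2\pi jk/t)$ with $1\le k\le t/2$. By \eqref{eq:K} and \eqref{eq:kernel},
\[
X:=\frac{|\lambda|+(t^2-1)/24}{\sigma}=\sum_k\gamma_k\,\ell(f_k)^2,\qquad\gamma_k=\frac1{4t^2\sin^2(\pi k/t)} .
\]
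Note that $\gamma_k\le1/16$ and $\sum_{k=1}^{t-1}\gamma_k=(1-t^{-2})/12$.

Define probability vectors on $I$ by $\mu_j=u_j/n$, and by $\nu_j=(u_j+1)/(n+|I|)$ in the uniform models and $\nu_j=p_j$ in the weighted models. Write $\mu(f)=\sum\mu_jf(j)$, and likewise $\nu(f)$ and $p(f)$. Put $u^{jj'}=u-\ee_j+\ee_{j'}$. Passing from $u$ to $u^{jj'}$ adds $\Delta(f(j')-f(j))$ to $\ell(f)$.

\begin{lemma}\label{lem:stein}
Let $f\in\mathcal V$ with $|f|\le1$. There are numbers $D(f)=O(\eps)$ and $\tau=\kappa+O(\eps^2)$ such that, for every function $G$ of $u$,
\begin{equation}\label{eq:stein}
\EE[\ell(f)G]=D(f)\,\EE G+\frac\tau\Delta\,\EE\sum_{j,j'\in I}\mu_j\nu_{j'}f(j')\bigl(G(u^{jj'})-G(u)\bigr).
\end{equation}
Moreover, each of $\mu(f)$ and $\nu(f)$ has the form
\begin{equation}\label{eq:munu}
\avg f+O(\eps)\,\ell(f)+O(\eps^2),
\end{equation}
where the $O$-terms are nonrandom.
\end{lemma}

\begin{proof}
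A change of variables gives $\EE[u_j(u_{j'}+1)G(u^{jj'})]=\EE[u_{j'}(u_j+1)G(u)]$ in the uniform models, and $\EE[u_jp_{j'}G(u^{jj'})]=\EE[u_{j'}p_jG(u)]$ in the weighted models. Summing over $j$,
\[
\EE[(u_{j'}-np_{j'})G]=\Gamma\,\EE\sum_j\mu_j\nu_{j'}\bigl(G(u^{jj'})-G(u)\bigr),
\]
where $\Gamma=n(n+|I|)/|I|$ or $\Gamma=n$ respectively. With $b=s-\kappa n\in\{0,1\}$, we have
\begin{equation}\label{eq:lmu}
\rho\,\ell(f)=\kappa n\,(\mu(f)-\avg f)+b\,(f(0)-\avg f).
\end{equation}
So \eqref{eq:stein} holds with $\tau=\Gamma\Delta^2=\kappa+O(\eps^2)$ and $\rho D(f)=\kappa n(p(f)-\avg f)+b(f(0)-\avg f)$. The difference $p(f)-\avg f$ vanishes in the weighted models and is $O(1/t)=O(\eps^2)$ in the uniform models. Hence $D(f)=O(\eps)$. Finally, \eqref{eq:lmu} gives \eqref{eq:munu} for $\mu$, and $\nu$ is a fixed convex combination of $\mu$ and $p$.
\end{proof}

\begin{lemma}\label{lem:subgauss}
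We have $\EE e^{c|\ell(f)|^2}\ll1$ whenever $|f|\le1$. There is an absolute $a\in(0,1]$ with $\EE e^{3aX}\ll1$.
\end{lemma}

\begin{proof}
We may assume $f$ is real. Put $Z=\ell(f)-D(f)$. Taking $G=e^{yZ}$ in \eqref{eq:stein} gives $|\frac{d}{dy}\EE e^{yZ}|\ll|y|\,\EE e^{yZ}$ for $|y|\le1/\Delta$. So $\EE e^{yZ}\le e^{Cy^2}$ in that range. The same bound holds for larger $|y|$, because $|Z|\ll1/\eps\ll1/\Delta$. Thus $\ell(f)$ is uniformly sub-Gaussian, which is the first claim. The second follows by convexity, since $\sum\gamma_k\le1/12$.
\end{proof}

\subsection{A differential equation}

Fix this $a$, and put $\varphi(\theta)=\EE e^{\ii\theta X}$.

\begin{proposition}\label{prop:ode}
For $|\operatorname{Im}\theta|\le a$ and $T=1+|\theta|$,
\[
\varphi'(\theta)=\Bigl(\frac{\Phi'(\theta)}{\Phi(\theta)}+O(\Err\,T^C)\Bigr)\varphi(\theta)+O(\eps^3T^C).
\]
\end{proposition}

\begin{proof}
Fix $\theta$. A \emph{monomial} of degree $d$ is a product $\ell(g_1)\cdots\ell(g_d)$ with $g_i\in\mathcal V$ and $|g_i|\le1$. Call $P$ \emph{tame} if it is a linear combination of monomials of degree $O(1)$, with nonrandom coefficients whose absolute values sum to $O(T^C)$. Call it \emph{even} or \emph{odd} if all these degrees are. The argument has boundedly many steps, so all constants remain absolute. Put $\Lambda(P)=\EE[Pe^{\ii\theta X}]$. By Lemma \ref{lem:subgauss}, $\Lambda(P)\ll T^C$ for tame $P$. Note that $X$ is tame and even, and $\varphi'=\ii\Lambda(X)$.

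\emph{Step 1: expansion.} Let $\partial_f$ be the derivation with $\partial_f\ell(g)=\kappa(\avg{fg}-\avg f\avg g)$. Then $\partial_fX=2\kappa\,\ell(\mathcal Gf)$, where $\mathcal Gf=\sum_k\gamma_k\avg{ff_k}f_k$. We claim that if $|f|\le1$ and $P$ is a monomial of degree $d=O(1)$, then
\begin{equation}\label{eq:step1}
\Lambda(\ell(f)P)=\Lambda(\partial_fP)+2\ii\kappa\theta\,\Lambda(\ell(\mathcal Gf)P)+\eps\Lambda(P_1)+\eps^2\Lambda(P_2)+O(\eps^3T^C),
\end{equation}
where $P_1,P_2$ are tame and $P_1$ has the parity of $d$.

Apply \eqref{eq:stein} to $G=Pe^{\ii\theta X}$, viewed as a smooth function of $u\in\RR^I$. Let $\nabla$ be the derivative in the direction $(\ee_{j'}-\ee_j)/\Delta$, so that $\nabla\ell(g)=g(j')-g(j)$. Taylor's theorem gives
\[
\frac{G(u^{jj'})-G(u)}\Delta=\nabla G+\frac\Delta2\nabla^2G+\frac{\Delta^2}6\nabla^3G+O\Bigl(\Delta^3T^C\Bigl(1+X+\sum_i|\ell(g_i)|\Bigr)^Ce^{2aX}\Bigr).
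\]
Here we used $\nabla X\ll\sqrt X$, $\nabla^2X\ll1$, and the fact that $\sqrt X$ varies by $O(\Delta)$ between $u$ and $u^{jj'}$. The remainder is uniform in $j,j'$, and contributes $O(\eps^3T^C)$ by Lemma \ref{lem:subgauss}.

Each $\nabla^rG$ is $e^{\ii\theta X}$ times a combination of terms $g(j)g'(j')P'$. In these, $g,g'\in\mathcal V$ are bounded by $1$, the monomial $P'$ has degree congruent to $d+r$ modulo $2$, and the coefficients have absolute sum $O(T^C)$. Summing against $\mu_j\nu_{j'}f(j')$ turns $g(j)g'(j')$ into $\mu(g)\nu(fg')$, which we expand by \eqref{eq:munu}.

The leading terms come from $r=1$, with $\tau$ replaced by $\kappa$ and both $\mu,\nu$ by $\avg{\cdot}$. They add up to $\EE\,\partial_fG$, which is the sum of the first two terms on the right of \eqref{eq:step1}. The terms of order $\eps$ come from $D(f)\EE G$, from $r=1$ with one factor $O(\eps)\ell(\cdot)$, and from $r=2$ with no such factor. All of them have the parity of $d$. Every other term is $\eps^2\Lambda$ of something tame. This proves \eqref{eq:step1}.

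\emph{Step 2: lowering the degree.} We have $|1-2\ii\kappa\theta\gamma_k|\ge\frac12$. So for $|g|\le1$, the function
\[
f=g+\sum_k\frac{2\ii\kappa\theta\gamma_k}{1-2\ii\kappa\theta\gamma_k}\avg{gf_k}f_k
\]
satisfies $|f|\ll T$ and $f-2\ii\kappa\theta\,\mathcal Gf=g$. Applying \eqref{eq:step1} to a multiple of $f$ gives
\[
\Lambda(\ell(g)P)=\Lambda(\partial_fP)+\eps\Lambda(P_1)+\eps^2\Lambda(P_2)+O(\eps^3T^C),
\]
with new $P_1,P_2$ of the same kind. The degree of $\partial_fP$ is two less than that of $\ell(g)P$. By induction on the degree, every even or odd tame $P$ therefore satisfies
\begin{equation}\label{eq:step2}
\Lambda(P)=A(P)\varphi(\theta)+\eps\Lambda(P_1)+\eps^2\Lambda(P_2)+O(\eps^3T^C).
\end{equation}
Here $P_1,P_2$ are tame, $P_1$ has the parity opposite to that of $P$, and $A(P)\ll T^C$ is a number which vanishes if $P$ is odd. Taking $g=f_k$ shows that
\[
A(X)=\kappa\sum_kh(\gamma_k),\qquad h(x)=\frac{x}{1-2\ii\kappa\theta x}.
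\]

Apply \eqref{eq:step2} to $X$, and then to the odd variable $P_1$ that it produces. We get $\Lambda(X)=A(X)\varphi+\eps^2\Lambda(P_3)+O(\eps^3T^C)$ with $P_3$ tame. One more application, to the even and odd parts of $P_3$, gives
\[
\Lambda(X)=\bigl(A(X)+O(\eps^2T^C)\bigr)\varphi(\theta)+O(\eps^3T^C).
\]

\emph{Step 3: comparison with $\Phi$.} With $\gamma_k^*=(2\pi k)^{-2}$,
\[
A(X)=2\sum_{1\le k<t/2}h(\gamma_k)+O(t^{-2}),\qquad\frac{\Phi'}\Phi=2\ii\sum_{k\ge1}h(\gamma_k^*).
\]
Write $h(x)=x+h_1(x)$, so that $h_1(0)=0$ and $h_1'(x)\ll Tx$ on $[0,\frac1{16}]$. The linear parts of the two sums agree up to $O(t^{-2})$, because $2\sum_{k<t/2}\gamma_k=\frac1{12}+O(t^{-2})$ and $2\sum_k\gamma_k^*=\frac1{12}$. Since $\gamma_k-\gamma_k^*\ll t^{-2}$ for $k<t/2$, the $h_1$ parts differ by
\[
\ll\sum_{k<t/2}Tk^{-2}t^{-2}+\sum_{k\ge t/2}Tk^{-4}\ll Tt^{-2}.
\]
Thus $\ii A(X)=\Phi'/\Phi+O(Tt^{-2})$, which completes the proof.
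\end{proof}

The product for $\Phi$ shows that, for real $\theta$, the modulus $|\Phi(\theta-\ii a)|$ decreases with $|\theta|$, and does so faster than any power.

\begin{corollary}\label{cor:major}
There is an absolute $\delta\in(0,\frac12]$ such that, with $\Theta=m^\delta$,
\[
\int_{-2\Theta}^{2\Theta}|\psi(\theta-\ii a)-\Phi(\theta-\ii a)|\,d\theta\ll\Err .
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:ode}, the ratio $Y=\varphi/\Phi$ satisfies $Y(0)=1$ and
\[
|Y'|\ll\Err\,T^C|Y|+\eps^3T^C/|\Phi|.
\]
Follow the path from $0$ to $-\ii a$, and then horizontally to $\theta-\ii a$. Along it, $T$ and $1/|\Phi|$ are at most a constant times their final values. Since $\eps^2\le\Err\le2/m$, we can choose $\delta$ so that $\Err\,\Theta^{C+1}\ll1$ and $\eps\,\Theta^{C+2}\ll1$. Gr\"onwall's inequality then gives
\[
|\varphi-\Phi|\ll T^{C+1}(\Err\,|\Phi|+\eps^3)
\]
at $\theta-\ii a$. The same bound holds for $|\psi-\Phi|$, because $\psi=(1+O(\eps^2T))\varphi$ there. Now integrate.
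\end{proof}

\section{Key inputs: the minor arcs}\label{sec:minor}

\subsection{Extracting fair coins}

Put $L_0=s/t$ in the uniform models and $L_0=\max(1,\sqrt{s/t})$ in the weighted models. In all cases $\sigma\asymp mt^2L_0^2$.

Consider disjoint pairs $(j_k,j_k')$ of sites in $[1,t/2)$, and put $T_k=u_{j_k}+u_{j_k'}$. Condition on the $T_k$ and on the occupancies of the unpaired sites. Then the $u_{j'_k}$ are independent. They are uniform on $\{0,\dots,T_k\}$ in the uniform models, and binomial with parameters $T_k,\frac12$ in the weighted models. Both laws are unimodal, with largest point mass at most $(T_k+1)^{-1}$ and $(T_k+1)^{-1/2}$ respectively.

\begin{lemma}\label{lem:coins}
There is a positive integer $L\asymp L_0$ with the following property. Given pairs as above and integers $1\le v_k\le L$, we can write, on a larger probability space,
\[
u=u^0+\sum_{k\in\mathcal A}\xi_kv_k(\ee_{j'_k}-\ee_{j_k}).
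\]
Here $u^0$ is a random configuration and $\mathcal A$ is a random set of \emph{active} pairs. Conditionally on $(u^0,\mathcal A)$, the $\xi_k$ are independent and uniform on $\{0,1\}$. For every set $S$ of pairs,
\[
\PP\bigl(|\mathcal A\cap S|\le c\,m|S|/t\bigr)\le e^{-cm|S|/t}.
\]
\end{lemma}

\begin{proof}
Call a pair \emph{rich} if $T_k\ge\frac12\EE T_k$. We have $\EE T_k\asymp s/t$ and $\EE T_k^2\ll(s/t)^2+s/t$. By the Paley--Zygmund inequality, a pair is rich with probability $\gg\min(1,s/t)=m/t$.

For a rich pair, the conditional law $w$ of $u_{j'_k}$ has $\max w\le\min(\frac12,C/L_0)$. Choose $L\asymp L_0$ so that this forces $L\max w\le\frac12$. By unimodality,
\[
\sum_y\min\bigl(w(y),w(y+v_k)\bigr)\ge1-v_k\max w\ge\tfrac12 .
\]
For each $y$, place mass $\frac12\min(w(y),w(y+v_k))$ at each of $y$ and $y+v_k$. The resulting measure is at most $w$, has total mass at least $\frac12$, and is a mixture of fair coins with step $v_k$. Declare the pair active when $u_{j'_k}$ is sampled from this part of $w$, independently for different pairs. This gives the representation. By \eqref{eq:NA},
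\[
\EE e^{-|\mathcal A\cap S|}\le\EE\prod_{k\in S}\bigl(1-\tfrac14\mathbf 1_{k\text{ rich}}\bigr)\le e^{-cm|S|/t},
\]
and Markov's inequality finishes the proof.
\end{proof}

If $j_k<j'_k$, then the coin $\xi_k$ adds $\xi_kv_k$ to $y_j$ for $j_k<j\le j'_k$, and does not affect the other $y_j$.

We also need an elementary fact. For real $x$ and $H\ge1$,
\begin{equation}\label{eq:dilate}
\text{some integer $1\le k\le H$ has }\ \|kx\|\ge\tfrac14\min(1,H\|x\|).
\end{equation}
Indeed, take the largest $k\le H$ with $k\|x\|\le\frac12$.

\subsection{A pointwise bound}

We first treat $\alpha$ far from the multiples of $1/(\kappa t)$, and then $\alpha$ close to a nonzero multiple.

\begin{lemma}\label{lem:far}
If $1\le r\le\sqrt m$ is an integer and $\|\kappa t\alpha\|\ge r^2t/\sigma$, then $\chi(\alpha)\ll e^{-cr}$.
\end{lemma}

\begin{proof}
Put $h=\lfloor t/(20r)\rfloor$. Three applications of \eqref{eq:dilate} give positive integers $v,v'\le L$ and $d\le h$ such that $\omega=\kappa t\alpha vv'd$ satisfies
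\[
\|\omega\|\gg\min(1,hL^2\|\kappa t\alpha\|)\gg r/m .
\]
Choose $2r$ disjoint windows $\{o+1,\dots,o+4h\}$ in $[1,t/2)$. In each window take
\begin{itemize}
\item the $h$ \emph{outer} pairs $(o+j,\,o+3h+j)$ for $1\le j\le h$, with step $v'$;
\item at least $h/2$ disjoint \emph{inner} pairs $(j,j+d)$ inside $\{o+h+1,\dots,o+3h\}$, with step $v$.
\end{itemize}
Apply Lemma \ref{lem:coins}. Outside an event of probability at most $4re^{-cm/r}\ll e^{-c'r}$, every window has at least $q$ active pairs of each kind, where $q\asymp m/r$ is an integer. Condition on such a value of $(u^0,\mathcal A)$.

Let $A_w$ and $B_w$ be the sums of the inner and of the outer coins in window $w$. An inner coin changes $d$ of the $y_j$. All of these are changed by each outer coin of the same window, and none is changed by a coin of another window. So by \eqref{eq:cols}, $\alpha|\lambda|$ is the sum of a function of the inner coins, a function of the outer coins, and
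\[
\sum_wB_w\Bigl(\omega A_w-\omega'\sum_{w'}A_{w'}\Bigr),\qquad\omega'=3\eta\alpha vv'dh .
\]
Let $D_w$ be the difference of two independent copies of $A_w$, and put $D=\sum D_w$. Apply Cauchy--Schwarz in the outer coins, expand the square, and average over the outer coins. This bounds the squared modulus of the conditional expectation of $e(\alpha|\lambda|)$ by
\[
\EE\prod_{w=1}^{2r}\bigl|\cos\pi(\omega D_w-\omega'D)\bigr|^q\le\prod_{w=1}^r\EE\exp\bigl(-q\|\omega Z_w\|^2\bigr),\qquad Z_w=D_{2w-1}-D_{2w}.
\]
In the last step we used $|\cos\pi x|\le e^{-2\|x\|^2}$ and $2\|x\|^2+2\|x'\|^2\ge\|x-x'\|^2$, which eliminate $D$, and then the independence of the $Z_w$.

Since $\|\omega\|\gg1/q$, \eqref{eq:dilate} gives a positive integer $k\le\sqrt q$ with $\|k\omega\|\gg q^{-1/2}$. Then
\[
\exp\bigl(-q\|\omega Z_w\|^2\bigr)\le\exp\bigl(-\|k\omega Z_w\|^2\bigr)\le1-c\bigl(1-\cos(2\pi k\omega Z_w)\bigr).
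\]
Also $\EE\cos(2\pi k\omega Z_w)\le|\cos\pi k\omega|^{2q}\le1-c$. So each of the $r$ factors is at most $1-c$.
\end{proof}

\begin{lemma}\label{lem:near}
Suppose $\alpha=l/(\kappa t)+\alpha'$, where $l$ is an integer not divisible by $\kappa t$ and $|\alpha'|\le\sqrt m/\sigma$. Then $\chi(\alpha)\ll e^{-cm}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:coins} with step $1$ to disjoint pairs $(j-1,j)$, indexed by $j$. Let $y^0$ be the value of $y$ at $u^0$. Conditionally on $(u^0,\mathcal A)$, formula \eqref{eq:cols} reads
\[
|\lambda|=\text{const}+\sum_{j\in\mathcal A}\beta_j\xi_j+\eta\,R\Bigl(\sum_{j\in\mathcal A}\xi_j\Bigr),\qquad\beta_j=\kappa(ty_j^0+sj)+\tfrac\kappa2(t-s-st),
\]
for some function $R$. Since $\beta_j\ll st$ and $\sigma\ge st^2/2$,
\begin{equation}\label{eq:phase}
\alpha\beta_j\equiv\frac{lsj}t+\frac{l(t-s-st)}{2t}+O(m^{-1/2})\pmod1 .
\end{equation}

First suppose $t\mid l$. Then $\kappa=2$, $\eta=0$, and $l/t$ is odd. Also $t-s-st$ is odd, because $s$ and $t$ are not both even. So $\alpha\beta_j\equiv\frac12+O(m^{-1/2})$, and each active coin contributes a factor of modulus at most $\frac12$. Take any $\gg t$ disjoint pairs. Then $\gg m$ are active outside an event of probability $e^{-cm}$, and the claim follows.

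Now suppose $t\nmid l$. By coprimality, $\gamma=ls/t$ has $\|\gamma\|\ge1/t$. By \eqref{eq:dilate} there is $d_0\le t/30$ with $\|d_0\gamma\|\ge\frac1{120}$. One of $d=2d_0$ and $d=3d_0$ then has $\|d\gamma\|\ge\frac1{240}$, and $2\le d\le t/10$. By the pigeonhole principle there is a set $J$ of $\gg t$ integers in $[2,t/4]$ for which the points $\gamma j$ lie within $\frac1{1000}$ of one another modulo $1$. The four sites $j-1,j,j+d-1,j+d$ are distinct, and each such quadruple meets boundedly many others. After thinning $J$ by a constant factor, we may therefore assume that all these quadruples are disjoint.

Use the pairs indexed by $J\cup(J+d)$. By \eqref{eq:phase}, $\|\alpha(\beta_j-\beta_{j'})\|\gg1$ for all $j\in J$ and $j'\in J+d$. Outside an event of probability $2e^{-cm}$, we can match $\gg m$ active indices $j\in J$ with distinct active indices $j'\in J+d$. Condition further on the unmatched coins and on each sum $\xi_j+\xi_{j'}$. This fixes the term involving $R$. Each match with sum $1$ contributes a factor of modulus $|\cos\pi\alpha(\beta_j-\beta_{j'})|\le1-c$. The sums equal $1$ independently with probability $\frac12$, so the claim follows.
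\end{proof}

\begin{corollary}\label{cor:sup}
With $\Theta$ as in Corollary \ref{cor:major}, $\psi(\theta)\ll e^{-c\sqrt\Theta}$ for real $\theta$ with $\Theta\le|\theta|\le\pi\sigma$.
\end{corollary}

\begin{proof}
Put $\alpha=\theta/(2\pi\sigma)$ and $r=\lfloor\sqrt{\Theta/2\pi}\rfloor$, so that $\|\alpha\|\ge r^2/\sigma$. If Lemma \ref{lem:far} does not apply, then $|\alpha-l/(\kappa t)|<r^2/\sigma$ for some integer $l$. This forces $\kappa t\nmid l$, so Lemma \ref{lem:near} applies.
\end{proof}

\subsection{A mean value bound}

The next estimate saves the whole factor $\sigma$ at the cost of a power of $m$. It is what allows $s$ and $t$ to be arbitrarily unbalanced.

\begin{proposition}\label{prop:mean}
We have $\int_0^1|\chi(\alpha)|^{1/4}\,d\alpha\ll m^C/\sigma$.
\end{proposition}

\begin{proof}
Put $H=\lceil\sqrt\sigma\rceil$.

\emph{Step 1: freeing $48$ variables.} We find a conditioning under which $|\lambda|=Q(w_1,\dots,w_{48})$, with the following three properties. The $w_k$ are independent integer variables with unimodal laws. The polynomial $Q$ is quadratic, with leading part $\frac12\kappa m\sum w_k^2-\frac12\eta(\sum w_k)^2$. The largest conditional point masses $\pi_k$ of the $w_k$ satisfy
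\begin{equation}\label{eq:masses}
\EE\prod_{k=1}^{48}(1+H\pi_k)\ll m^C .
\end{equation}

Suppose first that $s\ge t$. Use the pairs $(2k-1,2k)$ for $1\le k\le48$, and condition as before Lemma \ref{lem:coins}. Only the variables $w_k=y_{2k}$ remain free in \eqref{eq:cols}. In the uniform models,
\[
\EE(T_k+1)^{-1}=\PP(u_{2k}=0)=\frac{|I|-1}{n+|I|-1}\ll\frac1{L_0}.
\]
In the weighted models $T_k$ is binomial, so $\EE(T_k+1)^{-1}\le1/\EE T_k$ and $\EE(T_k+1)^{-1/2}\ll1/L_0$. Since $H\asymp m^{3/2}L_0$, \eqref{eq:masses} follows from \eqref{eq:NA}.

Suppose next that $s<t$, so that the model is weighted. Let $U_1<\dots<U_n$ be the order statistics of $n$ independent uniform points of $[0,t/\kappa]$. We may take $x_i$ to be $\lfloor U_i\rfloor$ if $\kappa=1$, and the integer nearest to $U_i$ if $\kappa=2$. Condition on all the $U_i$ except $U_2,U_4,\dots,U_{96}$. These are then independent and uniform on intervals of lengths $g_k=U_{2k+1}-U_{2k-1}$. Take $w_k=x_{2k}$ in \eqref{eq:rows}. Its law is unimodal, and $\pi_k\le1/g_k$. The ratios $\kappa g_k/t$ are coordinates with parameter $2$ in a Dirichlet law of total parameter $n+1$. Hence for each set $S$ of indices,
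\[
\EE\prod_{k\in S}\frac t{\kappa g_k}=\frac{n!}{(n-|S|)!}\le n^{|S|}.
\]
Since $Hn/t\asymp m^{3/2}$, \eqref{eq:masses} follows again.

\emph{Step 2: differencing.} The level sets of a unimodal law are intervals. Cut them into pieces of at most $H$ integers. This writes the law of $w_k$ as a nonnegative combination of indicators of such pieces, with coefficient sum at most $\pi_k+1/H$. So the conditional expectation of $e(\alpha|\lambda|)$ has modulus at most
\[
\prod_k(1+H\pi_k)\cdot H^{-48}\max_{\mathcal B}\Bigl|\sum_{w\in\mathcal B}e(\alpha Q(w))\Bigr|,
\]
where $\mathcal B$ ranges over boxes with at most $H$ integers on each side.

For $h\in\ZZ^{48}$, the coefficient of $w_k$ in $Q(w+h)-Q(w)$ is the integer $h_k'=\kappa mh_k-\eta\sum_lh_l$. The map $h\mapsto h'$ is injective since $m>48$, and $|h'_k|\le3mH$ when all $|h_l|<H$. Squaring and summing geometric series gives
\[
\Bigl|\sum_{w\in\mathcal B}e(\alpha Q(w))\Bigr|^2\le\sum_{|h|_\infty<H}\prod_k\min\bigl(H,\|\alpha h'_k\|^{-1}\bigr)\le\bigl(H^2W(\alpha)\bigr)^{48},
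\]
where
\[
W(\alpha)=\frac1H\sum_{|g|\le3mH}\min\Bigl(1,\frac1{H\|\alpha g\|}\Bigr).
\]
By \eqref{eq:masses}, $\chi(\alpha)\ll m^CW(\alpha)^{24}$. It now suffices to show that $\int_0^1W^6\ll m^7H^{-2}$.

\emph{Step 3: counting.} Put $B=6mH$ and $R(\alpha)=\#\{g:|g|\le B,\ \|\alpha g\|\le1/H\}$. By taking differences, an arc of length $1/H$ contains $\alpha g$ for at most $R(\alpha)$ values of $g$ with $|g|\le3mH$. So by Cauchy--Schwarz,
\[
W(\alpha)^2\ll\frac mH\sum_{|g|\le3mH}\min\Bigl(1,\frac1{H^2\|\alpha g\|^2}\Bigr)\ll\frac mH\,R(\alpha).
\]
The Fej\'er kernel of order $\lfloor H/2\rfloor$ is nonnegative, has Fourier coefficients in $[0,1]$, and is $\gg H$ at points $x$ with $\|x\|\le1/H$. Therefore
\[
\int_0^1R^3\ll H^{-3}\,\#\{g,l\in\ZZ^3\cap[-B,B]^3:g\cdot l=0\}.
\]
This count is $O(B^4)$. Indeed, $g=0$ contributes $O(B^3)$. Otherwise let $d=\gcd(g_1,g_2,g_3)$, and say $|g|_\infty=|g_3|=dG$. The congruence $g_1l_1+g_2l_2\equiv0\pmod{dG}$ holds for a proportion $1/G$ of the residue pairs, so there are $O(B^2/G)$ choices of $l$. There are $O(G^2)$ vectors $g$ for each $d$ and $G$, and $\sum_d\sum_{G\le B/d}GB^2\ll B^4$. Hence $\int_0^1W^6\ll(m/H)^3H^{-3}B^4\ll m^7H^{-2}$.
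\end{proof}

\section{Proof of the local limit theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $x=N/\sigma$. By Fourier inversion,
\begin{align*}
e^{ax}\,\sigma\,\PP(|\lambda|=N)&=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\psi(\theta-\ii a)e^{-\ii\theta x}\,d\theta,\\
e^{ax}F_\kappa(x)&=\frac1{2\pi}\int_{-\infty}^{\infty}\Phi(\theta-\ii a)e^{-\ii\theta x}\,d\theta .
\end{align*}
By Corollary \ref{cor:major}, the contributions of $|\theta|\le2\Theta$ differ by $O(\Err)$. The rest of the second integral is $O(m^{-2})$, by the rapid decay of $\Phi$. Since $m^{-2}\le\Err$, it remains to prove that
\begin{equation}\label{eq:goal}
\int_{2\Theta\le|\theta|\le\pi\sigma}|\psi(\theta-\ii a)|\,d\theta\ll m^{-2}.
\end{equation}

On the real line, Corollary \ref{cor:sup} and Proposition \ref{prop:mean} give
\begin{equation}\label{eq:real}
\int_{\Theta\le|\theta|\le\pi\sigma}|\psi(\theta)|^{1/2}\,d\theta\ll e^{-c\sqrt\Theta}\,\sigma\int_0^1|\chi(\alpha)|^{1/4}\,d\alpha\ll m^Ce^{-c\sqrt\Theta}.
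\end{equation}
To move off the real line, note that $\psi$ is entire. By Lemma \ref{lem:subgauss}, it is $O(1)$ on the strip $-2a\le\operatorname{Im}\theta\le0$. Seen from the middle line, each edge of this strip has harmonic measure $\frac12\varpi(y)\,dy$, where $\varpi(y)=(2a\cosh(\pi y/2a))^{-1}$ is a probability density. Subharmonicity of $\log|\psi|$ and Jensen's inequality give
\[
|\psi(\theta-\ii a)|\ll\exp\Bigl(\frac12\int\log|\psi(\theta+y)|\,\varpi(y)\,dy\Bigr)\le\int|\psi(\theta+y)|^{1/2}\varpi(y)\,dy .
\]
Integrate this over $2\Theta\le|\theta|\le\pi\sigma$, recalling that $\psi$ has period $2\pi\sigma$. The part where $\theta+y$ is at distance at least $\Theta$ from $2\pi\sigma\ZZ$ is bounded by \eqref{eq:real}. In the other part $|y|\ge\Theta$, so it contributes $\ll\Theta\int_{|y|\ge\Theta}\varpi\ll\Theta e^{-c\Theta}$. As $\Theta=m^\delta$, this proves \eqref{eq:goal}.
\end{proof}

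\section{Exact moments and sharpness}\label{sec:exact}

In this section $x_1,\dots,x_n$ denote \emph{unsorted} independent uniform elements of $\ZZ/t\ZZ$, which generate the weighted models. Put $c_k=(4\sin^2(\pi k/t))^{-1}$. Summing the square of \eqref{eq:K} gives
\[
V(t):=\EE K(x_1)^2=\sum_{k=1}^{t-1}c_k^2=\frac{(t^2-1)(t^2+11)}{720}.
\]

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By \eqref{eq:kernel},
\[
|\lambda|=\frac{(s-1)(t^2-1)}{24}+\sum_{i<i'}K(x_i-x_{i'}).
\]
Since $K$ has mean zero, the summands are centered and uncorrelated. So the variance is $\binom s2V(t)$.

More generally, the central moment of order $r$ is $\sum_v\binom sv\sum_{\mathcal H}\EE\prod_{ii'\in\mathcal H}K(x_i-x_{i'})$. Here $\mathcal H$ runs over the loopless multigraphs on $\{1,\dots,v\}$ with $r$ labelled edges and no isolated vertex. A vertex of degree one makes the expectation vanish, so only $v\le r$ contributes.

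It remains to see that each expectation is a polynomial in $t$. Take $0\le x_i<t$, and expand using
\[
K(x-x')=\tfrac1{12}(t^2-1)+\tfrac12(x-x')^2-\tfrac12t|x-x'|.
\]
Each term is a polynomial in $t$, times a monomial in the $x_i$, times $\prod t|x_i-x_{i'}|$ over the edges of a spanning subgraph. Its expectation factors over the components of that subgraph. A component with $w$ vertices has at least $w-1$ edges. It therefore contributes $t^{-1}$, times a nonnegative power of $t$, times a sum over $\{0,\dots,t-1\}^w$. Splitting this sum according to the weak ordering of the variables writes it as a combination of iterated power sums. These are polynomials in $t$ that vanish at $t=0$, so the factor $t^{-1}$ cancels.
\end{proof}

\begin{lemma}\label{lem:var}
In the weighted self-conjugate model with $t$ even,
\[
\Var|\lambda|=\frac{(s-1)^2(t^2-1)(t^2+11)+(s-1)(t^2-4)(t^2+44)}{720}+\frac{(s-1)(s-3)}{16}.
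\]
\end{lemma}

\begin{proof}
Here $s=2n+1$. Put $K_2(x,x')=K(x-x')+K(x+x')$. By \eqref{eq:fold} and \eqref{eq:kernel},
\[
|\lambda|=\text{const}+2\sum_{i<i'}K_2(x_i,x_{i'})+\sum_i\bigl(K(2x_i)+2K(x_i)\bigr).
\]
The kernel $K_2$ has mean zero in each variable, so the summands are uncorrelated. By Parseval, $\EE K_2^2=2V(t)+2c_{t/2}^2=2V(t)+\frac18$. For $0<k<t/2$ we have $c_k+c_{k+t/2}=4c_{2k}$. So the Fourier coefficient of $K(2x)+2K(x)$ at $k\ne0$ is $2c_k$ for odd $k$ and $6c_k$ for even $k$, and its variance is $4V(t)+32V(t/2)$. Thus
\[
\Var|\lambda|=2n(n-1)\bigl(2V(t)+\tfrac18\bigr)+n\bigl(4V(t)+32V(t/2)\bigr),
\]
which is the stated expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $S$ be the supremum in question. By Theorem \ref{thm:main}, the error at $N$ is $\ll\sqrt{S\Err}\,e^{-cN/\sigma}$. Multiply by $(N/\sigma)^r/\sigma$ and sum over $N$. Both $F_\kappa$ and $F_\kappa'$ decay exponentially, so comparing the Riemann sum with its integral gives
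\[
\EE(|\lambda|/\sigma)^r-\int_0^\infty x^rF_\kappa(x)\,dx\ll\sqrt{S\Err}+\sigma^{-1}\qquad(r=1,2).
\]
We have $\sigma^{-1}\ll\Err/m^2$. So it suffices to show that the mean or the variance of $|\lambda|/\sigma$ differs from that of $F_\kappa$ by $\gg\Err$.

By Theorem \ref{thm:means}, $12\,\EE|\lambda|/\sigma$ equals $(1-\frac1s)(1-\frac1t)(1+\frac1{s+t})$ in the uniform models. It equals $(1-\frac1s)(1-\frac1{t^2})$ in the weighted models, unless $\kappa=2$ and $t$ is even. Both products differ from $1$ by $\gg\Err$. In the remaining case, Theorem \ref{thm:means} and Lemma \ref{lem:var} give
\[
\frac{12\,\EE|\lambda|}\sigma-1=-\frac1s+\frac2{t^2}+O(\Err^2),\qquad\frac{180\Var|\lambda|}{\sigma^2}-1=-\frac1s+\frac{10}{t^2}+O(\Err^2).
\]
The two linear forms in $(s^{-1},t^{-2})$ are independent, so at least one of these quantities is $\gg\Err$ in absolute value.
\end{proof}

\section{Future work}\label{sec:future}

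Our constants are effective, but we have not computed them. For fixed $t$, the size is a quadratic polynomial in boundedly many variables, and a singular series should enter the main term.

\begin{question}
What is the least $m_0$ for which Theorem \ref{thm:main} holds? Is there a uniform formula, with a singular series, whose error tends to zero as soon as $\max(s,t)\to\infty$ and $\min(s,t)\ge m_0$?
\end{question}

The error in Theorem \ref{thm:main} is additive, so the theorem gives no asymptotic formula where $F_\kappa(N/\sigma)$ is smaller than that error. Some change of behaviour must occur in the tails. For example, when $N<\min(s,t)$, every partition of $N$ is an $(s,t)$-core.

\begin{question}
For which $N$ is $\sigma\,\PP(|\lambda|=N)\sim F_\kappa(N/\sigma)$? What replaces this formula for smaller and larger $N$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Anderson} J. Anderson, \emph{Partitions which are simultaneously $t_1$- and $t_2$-core}, Discrete Math. 248 (2002), 237--243.

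\bibitem{AHJ} D. Armstrong, C. R. H. Hanusa and B. C. Jones, \emph{Results and conjectures on simultaneous core partitions}, European J. Combin. 41 (2014), 205--220.

\bibitem{BZ} V. Bentkus and R. Zitikis, \emph{Remark on the Cram\'er--von Mises--Smirnov criterion}, Lithuanian Math. J. 28 (1988).

\bibitem{Chatterjee} S. Chatterjee, \emph{Stein's method for concentration inequalities}, Probab. Theory Related Fields 138 (2007), 305--321.

\bibitem{CHW} W. Y. C. Chen, H. H. Y. Huang and L. X. W. Wang, \emph{Average size of a self-conjugate $(s,t)$-core partition}, Proc. Amer. Math. Soc. 144 (2016), 1391--1399.

\bibitem{EZ} S. B. Ekhad and D. Zeilberger, \emph{Explicit expressions for the variance and higher moments of the size of a simultaneous core partition and its limiting distribution}, arXiv:1508.07637.

\bibitem{EvenZohar} C. Even-Zohar, \emph{Sizes of simultaneous core partitions}, J. Combin. Theory Ser. A 185 (2022); arXiv:2003.13671.

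\bibitem{Fayers} M. Fayers, \emph{$(s,t)$-cores: a weighted version of Armstrong's conjecture}, Electron. J. Combin. 23 (2016); arXiv:1504.01681.

\bibitem{FMS} B. Ford, H. Mai and L. Sze, \emph{Self-conjugate simultaneous $p$- and $q$-core partitions and blocks of $A_n$}, J. Number Theory 129 (2009), 858--865.

\bibitem{Gotze} F. G\"otze, \emph{Asymptotic expansions for bivariate von Mises functionals}, Z. Wahrsch. Verw. Gebiete 50 (1979), 333--355.

\bibitem{JP} K. Joag-Dev and F. Proschan, \emph{Negative association of random variables with applications}, Ann. Statist. 11 (1983), 286--295.

\bibitem{Johnson} P. Johnson, \emph{Lattice points and simultaneous core partitions}, Electron. J. Combin. 25(3) (2018), P3.47.

\bibitem{McDonald} D. R. McDonald, \emph{On local limit theorem for integer-valued random variables}, Theory Probab. Appl. 24 (1980), 613--619.

\bibitem{TW} M. Thiel and N. Williams, \emph{Strange expectations and simultaneous cores}, J. Algebraic Combin. 46 (2017), 219--261.

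\bibitem{Tikhomirov} A. N. Tikhomirov, \emph{On the convergence rate in the central limit theorem for weakly dependent random variables}, Theory Probab. Appl. 25 (1981), 790--809.

\bibitem{WWY} J. L. P. Wang, L. X. W. Wang and J. Y. X. Yang, \emph{Moments about the mean of the size of a self-conjugate $(s,t)$-core partition}, Discrete Math. 341 (2018), 3029--3043.

\bibitem{Wang} V. Y. Wang, \emph{Simultaneous core partitions: parameterizations and sums}, Electron. J. Combin. 23(1) (2016), P1.4. Numbering follows arXiv:1507.04290v4.

\bibitem{Watson} G. S. Watson, \emph{Goodness-of-fit tests on a circle}, Biometrika 48 (1961), 109--114.

\end{thebibliography}

\end{document}
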